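# A short proof of local well-posedness for the periodic mKdV equation in Fourier–Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the renormalized mKdV equation on the circle is locally well-posed in $\mathcal FL^{s,p}$ when $s\ge \frac12$ and $p'(s+\frac14)>1$. We give a short, self-contained proof by a single contraction, in which each Fourier coefficient is a $\frac12$-Hölder function of time. The proof uses no tree expansions, Fourier restriction norms, normal forms or decomposition into frequency regions.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider real-valued solutions of

$$
\partial_tu+\partial_x^3u+\big(u^2-\mu(u)\big)\partial_xu=0,\qquad u(0)=\varphi,\qquad \mu(u)=\frac1{2\pi}\int_{\mathbb T}u^2\,dx. \tag{1}
$$

Write $\hat\varphi(n)=\frac1{2\pi}\int_{\mathbb T}\varphi e^{-inx}dx$ and $\langle n\rangle=1+|n|$. Let $\mathcal FL^{s,p}$ be the space of real distributions with

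$$
\|\varphi\|_{s,p}=\|\langle n\rangle^s\hat\varphi(n)\|_{\ell^p}<\infty ,
$$

and let $B_R$ be its open ball of radius $R$ about $0$. Let $W$ be the solution map of (1) for smooth data, and let $p'$ be the exponent conjugate to $p$.

**Theorem.** *Let $s\ge\frac12$, $1\le p\le\infty$ and $p'(s+\frac14)>1$. There is $c=c(s,p)>0$ with the following property. For every $R>0$ and $T=\min\{1,cR^{-4}\}$, smooth data in $B_R$ have unique smooth solutions on $[0,T]$, and $W$ extends to a Lipschitz map*

$$
B_R\to C([0,T];\mathcal FL^{s,p}).
$$

In particular the extension is uniformly continuous, which is Theorem 1.1 of Nguyen [10] (arXiv version).

### Previous results

The case $p=2$ is due to Bourgain [1]. Kwon and Oh [9] reproved it by normal forms, with unconditional uniqueness.

Nguyen's proof follows Christ's power series method [4]. It expands the solution over ternary trees, estimates the iterated oscillatory integral attached to each tree, and bounds a multiplier in four frequency regions, with eight subcases in all.

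Chapouto [2] gave a second proof for the same range with $p<\infty$, using the Fourier restriction spaces of Grünrock and Herr [5]. In [3] she reached the larger range $s\ge\frac12$, $1\le p<\infty$, by a much longer argument based on a paracontrolled ansatz. Kappeler and Molnar [7] used complete integrability to treat the defocusing equation for $s\ge0$ and $p<\infty$. Uniform continuity fails for $s<\frac12$; see [2].

### What is new

The contribution is the proof, not the range of exponents. It has two main ingredients.

1. **One Banach algebra replaces the trees.** On $C^{1/2}([0,T])$, integration against $e^{-i\sigma t}$ gains the factor $(T/|\sigma|)^{1/2}$ (Lemma 1). This recovers the derivative in the nonlinearity and supplies the smallness needed for a contraction.
2. **One pointwise inequality replaces the case analysis.** After inequality (4), the hypothesis $p'(s+\frac14)>1$ is just the convergence of $\sum_{k\ge1}k^{-p'(s+1/4)}$ (Lemma 2).

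The same contraction gives smoothness of solutions with smooth data, so no earlier existence theory is needed.

The Fourier form of the equation is standard [1, 10]. The multiplier in Lemma 2 and the use of Hölder's inequality in Step 1 are Nguyen's. The same half power of the resonance function drives Kishimoto's infinite normal form scheme [8]. Taking the time norm before the frequency norm is as in [5]. Lemma 1 adapts the classical estimate for Fourier coefficients of Hölder functions.

Hölder norms in time were used for KdV by Gubinelli [6]. There, Young integration requires an exponent above $\frac12$, which is not available, and rough path expansions are used instead. We integrate one exponential at a time, so the exponent $\frac12$ causes no difficulty.

No result from these papers is used below.

## 2. The equation and the space

For $n\in\mathbb Z$ let

$$
\Gamma_n=\{(n_1,n_2,n_3)\in\mathbb Z^3:\ n_1+n_2+n_3=n,\ \ n_j\ne n\text{ for }j=1,2,3\}.
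$$

On $\Gamma_n$ put

$$
\sigma=n^3-n_1^3-n_2^3-n_3^3=3(n-n_1)(n-n_2)(n-n_3)\neq0 .
$$

The nonlinearity in (1) equals $\partial_x(\frac13u^3-\mu(u)u)$, and $\mu(u)=\sum_k\hat u(k)\hat u(-k)$. For $n\ne0$, inclusion–exclusion over the conditions $n_j=n$ gives

$$
\widehat{u^3}(n)=\sum_{\Gamma_n}\hat u(n_1)\hat u(n_2)\hat u(n_3)+3\mu(u)\hat u(n)-3\hat u(n)^2\hat u(-n).
$$

Set $\hat u(n,t)=e^{in^3t}a_n(t)$. For $u\in C([0,T];C^\infty(\mathbb T))$, problem (1) is then equivalent to

$$
a=\hat\varphi+N(a,a,a), \tag{2}
$$

where

$$
N(a,b,c)_n(t)=in\int_0^t a_nb_nc_{-n}\,dr-\frac{in}3\sum_{\Gamma_n}\int_0^te^{-i\sigma r}a_{n_1}b_{n_2}c_{n_3}\,dr .
$$

The function $u$ is real exactly when $a_{-n}=\overline{a_n}$ for all $n$. The operator $N$ preserves this symmetry, because $\sigma$ changes sign when all frequencies do.

Fix $0<T\le1$. Let $A$ be the Banach space $C^{1/2}([0,T];\mathbb C)$ with the norm

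$$
\|f\|_A=\|f\|_\infty+T^{1/2}[f],\qquad [f]=\sup_{t\ne r}\frac{|f(t)-f(r)|}{|t-r|^{1/2}} .
$$

Since $[fg]\le\|f\|_\infty[g]+[f]\|g\|_\infty$, we have $\|fg\|_A\le\|f\|_A\|g\|_A$.

We solve (2) in the real Banach space $X$ of sequences $a=(a_n)_{n\in\mathbb Z}$ in $A$ with $a_{-n}=\overline{a_n}$ and

$$
\|a\|_X=\big\|\langle n\rangle^s\|a_n\|_A\big\|_{\ell^p}<\infty .
$$

Viewed as a sequence of constant functions, $\hat\varphi$ has norm $\|\hat\varphi\|_X=\|\varphi\|_{s,p}$.

## 3. Two lemmas

**Lemma 1.** *Let $f\in A$, $\sigma\in\mathbb R$ and $F(t)=\int_0^te^{-i\sigma r}f(r)\,dr$. Then*

$$
\|F\|_A\le2T\|f\|_A,\qquad\text{and}\qquad \|F\|_A\le2\Big(\frac{2\pi T}{|\sigma|}\Big)^{1/2}\|f\|_A\quad\text{if }\sigma\ne0 .
$$

*Proof.* Since $F(0)=0$, we have $\|F\|_A\le2T^{1/2}[F]$. The first bound follows from $[F]\le T^{1/2}\|f\|_\infty$.

For the second, let $\lambda=2\pi/|\sigma|$. Cut an interval $J\subset[0,T]$ of length $h$ into at most $h/\lambda$ full periods of length $\lambda$ and one remainder of length at most $\min\{h,\lambda\}\le(h\lambda)^{1/2}$. On a full period the exponential has integral zero, so we may subtract from $f$ its value at the left endpoint. Each full period therefore contributes at most $\lambda^{3/2}[f]$. As $h\le T$,

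$$
\Big|\int_Je^{-i\sigma r}f(r)\,dr\Big|\le h\lambda^{1/2}[f]+(h\lambda)^{1/2}\|f\|_\infty\le(h\lambda)^{1/2}\|f\|_A .
$$

Thus $[F]\le\lambda^{1/2}\|f\|_A$. ∎

**Lemma 2.** *Let $s,p$ be as in the Theorem. On $\Gamma_n$ define*

$$
m=\frac{\langle n\rangle^{s+1}}{\prod_{j=1}^3\langle n_j\rangle^s|n-n_j|^{1/2}} .
$$

*Then $M:=\sup_n\|m\|_{\ell^{p'}(\Gamma_n)}<\infty$.*

*Proof.* Fix $n$ and put

$$
w(k)=\frac1{\langle k\rangle}+\frac1{|n-k|}\quad(k\ne n),\qquad w_j=w(n_j),\qquad Q=w_1w_2+w_1w_3+w_2w_3 .
$$

The triangle inequalities $\langle n\rangle\le\langle n_1\rangle+\langle n_2\rangle+\langle n_3\rangle$ and $\langle n\rangle\le\langle n_j\rangle+|n-n_j|$ give

$$
\frac{\langle n\rangle}{\langle n_1\rangle\langle n_2\rangle\langle n_3\rangle}\le Q,\qquad \frac{\langle n\rangle}{\langle n_j\rangle|n-n_j|}\le w_j. \tag{3}
$$

Also $(w_1w_2w_3)^2=(w_1w_2)(w_1w_3)(w_2w_3)\le Q^3$. Since $s\ge\frac12$, (3) yields

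$$
m=\Big(\frac{\langle n\rangle}{\langle n_1\rangle\langle n_2\rangle\langle n_3\rangle}\Big)^{s-\frac12}\prod_{j=1}^3\Big(\frac{\langle n\rangle}{\langle n_j\rangle|n-n_j|}\Big)^{\frac12}\le Q^{s-\frac12}\,Q^{\frac34}=Q^{s+\frac14}. \tag{4}
$$

Let $q=p'(s+\frac14)\in(1,\infty]$. Because $q>1$, the norm $\|w\|_{\ell^q}$ is bounded independently of $n$. Any two coordinates determine a point of $\Gamma_n$, so $\|Q\|_{\ell^q(\Gamma_n)}\le3\|w\|_{\ell^q}^2$. Hence

$$
\|m\|_{\ell^{p'}(\Gamma_n)}\le\big(3\|w\|_{\ell^q}^2\big)^{s+\frac14},
$$

which is bounded independently of $n$. ∎

## 4. Proof of the Theorem

### Step 1. The trilinear estimate

Let $a,b,c\in X$. Put $\alpha_n=\langle n\rangle^s\|a_n\|_A$, and define $\beta_n,\gamma_n$ from $b,c$ in the same way. Apply Lemma 1 and the algebra property to each integral in $N$. Since $|n|\le\langle n\rangle^{2s}$ and $\frac23(2\pi/3)^{1/2}<1$, we obtain

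$$
\langle n\rangle^s\|N(a,b,c)_n\|_A\le2T\,\alpha_n\beta_n\gamma_{-n}+T^{1/2}\sum_{\Gamma_n}m\,\alpha_{n_1}\beta_{n_2}\gamma_{n_3}. \tag{5}
$$

By Hölder's inequality and Lemma 2, the last sum is at most $M\|\alpha_{n_1}\beta_{n_2}\gamma_{n_3}\|_{\ell^p(\Gamma_n)}$. In particular, the series defining $N(a,b,c)_n$ converges absolutely in $A$. The sets $\Gamma_n$ are disjoint subsets of $\mathbb Z^3$, so taking the $\ell^p$ norm in $n$ gives

$$
\|N(a,b,c)\|_X\le KT^{1/2}\|a\|_X\|b\|_X\|c\|_X,\qquad K=M+2. \tag{6}
$$

### Step 2. Contraction

Take $T=\min\{1,(24KR^2)^{-2}\}$. If $\|a\|_X,\|b\|_X\le2R$, then (6) and trilinearity give

$$
\|N(a,a,a)\|_X\le \tfrac13R,\qquad \|N(a,a,a)-N(b,b,b)\|_X\le\tfrac12\|a-b\|_X .
$$

By the contraction principle, for each $\varphi\in B_R$ equation (2) has exactly one solution $a^\varphi$ with $\|a^\varphi\|_X\le2R$. Subtracting the equations for two data gives $\|a^\varphi-a^\psi\|_X\le2\|\varphi-\psi\|_{s,p}$.

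Let $S\varphi(t)$ be the distribution with Fourier coefficients $e^{in^3t}a_n^\varphi(t)$. Then

$$
\sup_{0\le t\le T}\|S\varphi(t)-S\psi(t)\|_{s,p}\le2\|\varphi-\psi\|_{s,p}\qquad(\varphi,\psi\in B_R). \tag{7}
$$

### Step 3. $S=W$ on smooth data

Let $\varphi\in B_R$ be smooth and let $k\in\mathbb N$. Put $\omega(n)=(1+\varepsilon|n|)^k$, with $\varepsilon>0$ so small that $\|\omega\hat\varphi\|_X<R$.

Since $\omega(n_1+n_2+n_3)\le\omega(n_1)\omega(n_2)\omega(n_3)$, multiplying (5) by $\omega(n)$ shows that (6) holds for the norm $\|\omega a\|_X$ with the same constant $K$. Step 2, with the same $T$, therefore gives a solution of (2) with $\|\omega a\|_X\le2R$. As $\omega\ge1$, this solution is $a^\varphi$.

Since $k$ is arbitrary, $\|a_n^\varphi\|_A$ decays faster than every power of $|n|$. Hence $S\varphi$ belongs to $C([0,T];C^\infty(\mathbb T))$ and solves (1). The equation then makes it smooth in $t$ as well.

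Smooth solutions are unique by the usual energy estimate. Indeed, if $u,v$ are two of them, $z=u-v$ and $g(u)=u^2-\mu(u)$, then

$$
\frac d{dt}\int z^2\,dx=\int z^2\,\partial_xg(u)\,dx-2\int\big(g(u)-g(v)\big)z\,\partial_xv\,dx\le C_{u,v}\int z^2\,dx,
$$

and Gronwall's inequality applies. So $S\varphi=W\varphi$.

### Step 4. Continuity in time

Let $Y$ be the closure of the smooth functions in $\mathcal FL^{s,p}$. If $\varphi\in B_R\cap Y$, then (7) and Step 3 show that $S\varphi$ is a uniform limit of smooth solutions. Thus $S\varphi\in C([0,T];\mathcal FL^{s,p})$. For $p<\infty$ we have $Y=\mathcal FL^{s,p}$, so $S$ is the required extension.

For $p=\infty$ we have $Y=\{\varphi:\delta(\varphi)=0\}$, where

$$
\delta(\varphi)=\limsup_{|n|\to\infty}\langle n\rangle^s|\hat\varphi(n)| .
$$

We use the classical retraction of $\ell^\infty$ onto $c_0$, due to Lindenstrauss:

$$
\widehat{\rho\varphi}(n)=\operatorname{sgn}(\hat\varphi(n))\,\big(|\hat\varphi(n)|-\delta(\varphi)\langle n\rangle^{-s}\big)_+ .
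$$

Here $\operatorname{sgn}\zeta=\zeta/|\zeta|$ and $\operatorname{sgn}0=0$. The map $\rho$ sends $B_R$ into $B_R\cap Y$ and fixes smooth data. It is 2-Lipschitz, because $\delta$ is 1-Lipschitz and $\operatorname{sgn}(\zeta)(|\zeta|-d)_+$ is 1-Lipschitz in each of $\zeta\in\mathbb C$ and $d\ge0$. So $S\circ\rho$ is the required extension. ∎

## 5. Two complements

Neither of the following is needed for the Theorem.

**(a) For every $\varphi\in B_R$, including when $p=\infty$, the function $u=S\varphi$ solves (1) in the sense of distributions.**

The hypothesis $p'(s+\frac14)>1$ says that $s+\frac1p>\frac34$. By Hölder's inequality, the sequence $(\|a_n^\varphi\|_A)_n$ therefore lies in $\ell^{4/3}$. By the Hausdorff–Young inequality, the Fourier series of $u$ converges in $C([0,T];L^4)$. Thus $\partial_x(\frac13u^3-\mu(u)u)$ is well defined, and it is the limit in $C([0,T];\mathcal D')$ of the nonlinearities of the Fourier truncations of $u$.

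By Young's inequality, the convolution sums in Section 2 converge absolutely and uniformly in $t$. The computation there remains valid and turns (2) into (1). This is the weak solution property stated in [10, Proposition 1.3].

**(b) The role of the retraction when $p=\infty$.**

The solution with datum $\varphi$ is $S\varphi$, and it satisfies the Lipschitz bound (7) on all of $B_R$. Its Fourier coefficients are continuous in time. Since $a^\varphi\in X$, the profile $e^{t\partial_x^3}S\varphi(t)$ is even $\frac12$-Hölder in $\mathcal FL^{s,\infty}$.

However, $S\varphi$ itself is norm continuous if and only if $\varphi\in Y$. Step 4 gives one direction. For the other, $e^{in^3t}=-1$ at $t=\pi/|n|^3$, so continuity of the profile gives

$$
\limsup_{t\downarrow0}\|S\varphi(t)-\varphi\|_{s,\infty}\ge2\delta(\varphi).
$$

This is the familiar failure of strong continuity of the Airy group on $\mathcal FL^{s,\infty}$. At this endpoint we have therefore proved both the literal extension statement, through $S\circ\rho$, and existence with Lipschitz dependence for all data, through $S$.
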